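\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\numberwithin{equation}{section}

\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Irr}{\overline{Irr}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\wmob}{wmob}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\wmc}{wmc}
\DeclareMathOperator{\mult}{mult}
\newcommand{\vhat}{\widehat{\vol}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Mobility of cycle classes in intermediate codimension}
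\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mobility is an analogue for cycle classes of the volume of a divisor. In every codimension at least two, we disprove the conjecture that it is log concave, and we answer in the negative Lehmann's question whether it equals the intersection-theoretic volume. We also show that Zariski decompositions of big classes are not unique, answering a question of Fulger and Lehmann. By contrast, we prove Lehmann's log concavity conjecture for the weighted mobility, for cycles of every dimension on every complex projective variety, and we express this function by intersections against nef classes.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective variety of dimension $n$ and let $\alpha$ be a numerical class of $k$-cycles, of codimension $c=n-k$. One would like to read off the positivity of $\alpha$ from the families of cycles representing its multiples, as the volume function does for divisors. \cite{lehmann17} shows that the dimensions of these families only detect positivity along subvarieties of dimension $k+1$. To detect positivity on all of $X$, \cite{delv11} and \cite{lehmann16} count points instead. Let $\mc(\alpha)$ be the largest number of general points of $X$ that lie on an effective cycle of class $\alpha$. The mobility of $\alpha$ is
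\begin{equation*}
\mob(\alpha)=\limsup_{m\to\infty}\frac{\mc(m\alpha)}{m^{n/c}/n!}.
\end{equation*}
By \cite{lehmann16} this is a continuous function which is positive exactly on the interior of the pseudo-effective cone $\Eff_k(X)$.

The theory of the volume of divisors rests on three facts: the volume is log concave, it is computed by intersection numbers, and it is carried by a unique positive part. The corresponding statements for the mobility are central problems of \cite{lehmann16} and \cite{fl17}. We show that all three are false. We then show that versions of the first two become true, on every variety, once the points are counted with multiplicity.

We begin with concavity. A function $\Phi$ on $\Eff_k(X)$ that is homogeneous of degree $n/c$ is called log concave if
\begin{equation*}
\Phi(\alpha+\beta)^{c/n}\geq\Phi(\alpha)^{c/n}+\Phi(\beta)^{c/n}.
\end{equation*}
Lehmann conjectured that the mobility is log concave; see \cite{lehmann16} and \cite{fl17}. Let $F_m\subset\PP^m\times\PP^m$ be the incidence variety of points and hyperplanes, a rational homogeneous variety of dimension $2m-1$.

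\begin{thrm}\label{introconcave}
The mobility is not log concave on classes of codimension $2$ on the fivefold $F_3$. For every $c\geq2$ and $n\geq6c+3$, there is a rational homogeneous variety of dimension $n$ on which the mobility is not log concave in codimension $c$.
\end{thrm}

We next turn to intersection theory. Write $\gamma\preceq\alpha$ when $\alpha-\gamma$ is pseudo-effective. Motivated by Fujita approximation and by the volume for curves of \cite{xiao17}, \cite{lehmann16} defines
\begin{equation*}
\vhat(\alpha)=\sup\{A^n\mid\phi_*(A^c)\preceq\alpha\},
\end{equation*}
where $A$ ranges over big and nef $\mathbb{R}$-Cartier divisors on birational models $\phi:Y\to X$. That paper proves $\vhat\leq\mob$, and its main question \cite[Question 1.10]{lehmann16} is whether equality holds. It also raises the possibility that the definition of $\vhat$ is too narrow in intermediate codimension. In fact the two functions need not even be comparable.

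\begin{thrm}\label{introvolume}
Let $c\geq2$ and $n\geq4c-1$. The ratio $\mob/\vhat$ is unbounded on the big classes of codimension $c$ on $F_{2c}\times\PP^{n-4c+1}$.
\end{thrm}

\cite{fl17} defines a Zariski decomposition of a big class $\alpha$ by choosing a movable class $\gamma\preceq\alpha$ with $\mob(\gamma)=\mob(\alpha)$, called a positive part of $\alpha$. It proves that positive parts exist, and identifies their uniqueness as the main unresolved question of the theory. Uniqueness fails throughout the intermediate range, and it cannot be restored by asking for the smallest positive part.

\begin{thrm}\label{introzariski}
\mbox{}
\begin{enumerate}
\item Whenever $2\leq k\leq n-2$, there is a big class of $k$-cycles on an $n$-dimensional product of two projective spaces which has more than one Zariski decomposition.
\item There is a big class of codimension $2$ on $F_5$ with positive parts $\gamma_1,\gamma_2$ such that no positive part $\gamma$ satisfies both $\gamma\preceq\gamma_1$ and $\gamma\preceq\gamma_2$. Furthermore, the mobility is not differentiable on the cone of big classes of codimension $2$ on $F_5$.
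\end{enumerate}
\end{thrm}

Our positive result concerns the weighted mobility $\wmob$, introduced in \cite{lehmann16} following a suggestion of Lazarsfeld. It is defined in the same way as the mobility, up to normalization, except that one allows cycles of class $\mu\alpha$ with multiplicity at least $\mu$ at every point. For a nef class $\beta\in N^k(X)$ and very general points $p_1,\ldots,p_N$, set
\begin{equation*}
\varepsilon_N(\beta)=\inf_V\frac{\beta\cdot[V]}{\sum_i\mult_{p_i}V},\qquad\vol(\beta)=\sup_N\,N\varepsilon_N(\beta)^{n/k},
\end{equation*}
where $V$ ranges over the $k$-dimensional subvarieties containing some $p_i$. Thus $\varepsilon_N$ is a multipoint form of the Seshadri constants of \cite{fulger21}.

\begin{thrm}\label{introwmob}
Let $X$ be a complex projective variety of dimension $n$ and let $0<k<n$. Then $\wmob$ is log concave on $\Eff_k(X)$. For every $\alpha\in\Eff_k(X)$,
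\begin{equation*}
\wmob(\alpha)=\inf_\beta\left(\frac{\beta\cdot\alpha}{\vol(\beta)^{k/n}}\right)^{n/c},
\end{equation*}
where $\beta$ ranges over the nef classes in $N^k(X)$ with $\vol(\beta)>0$.
\end{thrm}

The first statement was conjectured by Lehmann. On smooth varieties it was known for divisors, and \cite{lx19} proves it for curves by showing that $\wmob=\vhat$. That route is closed in general, since we will see that $\vhat$ also fails to be log concave. Indeed, in codimension $2$ on $F_4$, no two of the functions $\vhat$, $\mob$ and $\wmob$ are proportional.

The difference between the two mobilities comes from reducible cycles. Adding two cycles through the same points adds their multiplicities, and a collision argument turns this into the concavity of $\wmob$. For the unweighted count, the components of a cycle must divide the points among themselves. Since $n/c>1$, this is less efficient than log concavity would require. It follows that if the mobility were log concave, then every class that is minimal for its mobility would be a limit of classes of irreducible cycles. Such limits are constrained by the Khovanskii--Teissier inequalities, as in the study of representable classes in \cite{huh12}, and these constraints are not convex.

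\begin{exmple}
Let $g,h$ be the two hyperplane classes on $F_3$. If $Pg^2+Tgh+Qh^2$ is the class of an irreducible threefold, then
\begin{equation*}
P(T+Q)\leq(P+T)^2\qquad\text{and}\qquad Q(T+P)\leq(Q+T)^2.
\end{equation*}
These inequalities cut out just three rays in the face $T=0$, spanned by $g^2$, $g^2+h^2$ and $h^2$. On the other hand, the classes $(g+th)^2$ and $(tg+h)^2$ have $T=2t$ and mobility at least $10t^2$. For small $t$ this is far larger than $T^{5/2}$. Log concavity would force a path of minimal classes to run close to the face from one end to the other, which the inequalities forbid.
\end{exmple}

\begin{rmk}
We never need the exact value of the mobility of a big class. In particular, our results neither use nor contradict the prediction that $\mob(A^c)=A^n$ for ample $A$, which goes back to \cite{perrin87} for space curves. We do not determine the smallest dimensions in which the phenomena of Theorems \ref{introconcave} and \ref{introvolume} occur. For example, our arguments do not decide either problem for $k=2$.
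\end{rmk}

\subsection{Organization}
Section \ref{prelimsection} collects the facts we use about volume-type functions and intersection numbers. In Section \ref{irrsection} we bound the mobility in terms of irreducible cycles. Theorems \ref{introconcave} and \ref{introvolume} are proved in Section \ref{incidencesection}, and Theorem \ref{introzariski} in Section \ref{zariskisection}. Section \ref{wmobsection} proves Theorem \ref{introwmob} and depends only on Section \ref{prelimsection}.

\section{Preliminaries}\label{prelimsection}

We work over $\mathbb{C}$. Varieties and subvarieties are integral and projective, and cycles have integer coefficients. We write $N_k(X)_{\mathbb{Z}}$ for the lattice of $k$-cycles modulo numerical equivalence, $N_k(X)$ for the associated real vector space, and $N^k(X)$ for its dual. Big classes are the interior points of $\Eff_k(X)$, and nef classes are the elements of the dual cone. By \cite{fl17b}, the degree with respect to a fixed very ample divisor agrees on $\Eff_k(X)$ with a norm. In particular the set $\{\gamma\mid0\preceq\gamma\preceq\alpha\}$ is compact.

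\begin{conv}
Throughout, $n=\dim X$, $0<k<n$ and $c=n-k$.
\end{conv}

\subsection{Volume-type functions}
For $\beta\in N_k(X)_{\mathbb{Z}}$ and integers $\mu_i\geq0$, let
\begin{equation*}
\Sigma(\beta;\mu_1,\ldots,\mu_N)\subset X^N
\end{equation*}
be the set of tuples $(p_i)$ for which some effective cycle of class $\beta$ has multiplicity at least $\mu_i$ at $p_i$ for all $i$. This set is Zariski closed, because the effective cycles of class $\beta$ are parametrized by finitely many components of $\Chow(X)$ and multiplicity is upper semicontinuous. When all the $\mu_i$ equal $\mu$ we write $\Sigma_N(\beta;\mu)$.

Thus $\mc(\beta)$ is the largest $N$ with $\Sigma_N(\beta;1)=X^N$. The weighted count $\wmc(\beta)$ is the largest $N$ such that $\Sigma_N(\mu\beta;\mu)=X^N$ for some $\mu\geq1$. Either count is $0$ if there is no such $N$. The weighted mobility is
\begin{equation*}
\wmob(\beta)=\limsup_{m\to\infty}\frac{\wmc(m\beta)}{m^{n/c}}.
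\end{equation*}

\begin{thrm}[\cite{lehmann16}]\label{basicfacts}
Let $X$ be a variety.
\begin{enumerate}
\item Each of $\vhat$, $\mob$ and $\wmob$ defines a continuous function on $N_k(X)$ which is homogeneous of degree $n/c$, is positive on big classes, and vanishes elsewhere.
\item We have $\vhat\leq\mob$.
\item If $A$ is an ample $\mathbb{R}$-divisor then $\vhat(A^c)=\wmob(A^c)=A^n$.
\item There is a constant $C$ such that $\mc(\beta)\leq C(\deg\beta)^{n/c}$ for every effective class $\beta\in N_k(X)_{\mathbb{Z}}$.
\end{enumerate}
\end{thrm}

Adding a fixed effective cycle cannot decrease $\mc$, so by continuity $\mob$ is non-decreasing for the order $\preceq$. Since $\mc\leq\wmc$, every ample $\mathbb{R}$-divisor $A$ satisfies
\begin{equation}\label{crudebounds}
A^n\leq\mob(A^c)\leq n!\,A^n.
\end{equation}

\subsection{Intersection inequalities}

\begin{defn}
We let $\Irr_k(X)\subset\Eff_k(X)$ denote the closure of the set of classes $t[V]$, where $t\geq0$ and $V$ is a $k$-dimensional subvariety.
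\end{defn}

This cone need not be convex. By Bertini's theorem it contains every product of $c$ nef divisors, and the pushforward of every such product from a birational model.

\begin{lem}\label{ktlem}
Let $\gamma\in\Irr_k(X)$, let $G,H$ be nef $\mathbb{R}$-divisors, and set $s_i=\gamma\cdot G^{k-i}H^i$. Then
\begin{equation*}
s_is_j\leq s_{i'}s_{j'}\qquad\text{whenever } i\leq i'\leq j'\leq j\text{ and }i+j=i'+j'.
\end{equation*}
In particular the indices $i$ with $s_i>0$ form an interval.
\end{lem}

\begin{proof}
If $\gamma=[V]$ and $G,H$ are ample, the $s_i$ are positive, and they form a log concave sequence by the Khovanskii--Teissier inequalities \cite[Section 1.6]{lazarsfeld04}. The general case follows by taking limits.
\end{proof}

We will also use the reverse Khovanskii--Teissier inequality.

\begin{thrm}[\cite{lx17}, \cite{jl23}]\label{rkt}
Let $A,G,H$ be nef $\mathbb{R}$-divisors on a variety of dimension $n$ and let $0<i<n$. Then
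\begin{equation*}
(A^n)(G^iH^{n-i})\leq\binom ni(G^iA^{n-i})(A^iH^{n-i}).
\end{equation*}
\end{thrm}

\section{Mobility and irreducible cycles}\label{irrsection}

In this section we show that the mobility of a class is accounted for by classes in $\Irr_k(X)$ lying below it. The starting point is the subadditivity of the mobility count over components, observed in \cite{lehmann16}. We need it in the following form.

\begin{lem}\label{componentlem}
Every effective class $\beta\in N_k(X)_{\mathbb{Z}}$ can be written as a sum $\sum_j\beta_j$ of classes of subvarieties in such a way that $\mc(\beta)\leq\sum_j\mc(\beta_j)$.
\end{lem}

\begin{proof}
Set $N=\mc(\beta)$. There are finitely many ways to write $\beta$ as a sum of classes $\beta_j$ of subvarieties and to partition $\{1,\ldots,N\}$ into corresponding, possibly empty, sets $I_j$. Each choice gives a closed subset $\prod_j\Sigma_{|I_j|}(\beta_j;1)$ of $X^N$, and these subsets cover $X^N$. Since $X^N$ is irreducible, one of them is the whole space. For this choice $\mc(\beta_j)\geq|I_j|$ for all $j$.
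\end{proof}

To pass to the limit we must control classes that do not lie on a fixed ray.

\begin{lem}\label{sequencelem}
Let $\beta_i\in N_k(X)_{\mathbb{Z}}$ be effective classes and let $m_i\to\infty$ be integers such that $\beta_i/m_i\to\gamma$. Then
\begin{equation*}
\limsup_{i\to\infty}\frac{\mc(\beta_i)}{m_i^{n/c}/n!}\leq\mob(\gamma).
\end{equation*}
\end{lem}

\begin{proof}
Choose a rational class $\gamma'$ with $\gamma'-\gamma$ big, and a positive integer $r$ with $r\gamma'$ integral. Let $M_i$ be the least multiple of $r$ that is at least $m_i$. We claim that $M_i\gamma'-\beta_i$ is effective for large $i$.

Choose classes $v_1,\ldots,v_s$ of subvarieties which generate $N_k(X)_{\mathbb{Z}}$ and span a convex cone $\mathcal{C}$ containing $\gamma'-\gamma$ in its interior. A lattice point of $\mathcal{C}$ is a non-negative integer combination of the $v_l$ plus one of the finitely many lattice points of $\sum_l[0,1]v_l$. Each of the latter is an integer combination of the $v_l$. Hence for some integer $K$ every lattice point of $K\sum_lv_l+\mathcal{C}$ is effective. The claim follows since $(M_i\gamma'-\beta_i)/m_i\to\gamma'-\gamma$.

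Thus $\mc(\beta_i)\leq\mc(M_i\gamma')$ for large $i$. As $M_i/m_i\to1$, the limit superior is at most $\mob(\gamma')$. Now let $\gamma'$ tend to $\gamma$.
\end{proof}

\begin{prop}\label{decomposition}
Let $X$ be a variety and let $\alpha\in N_k(X)$ be big. There are classes $\gamma_1,\gamma_2,\ldots$ in $\Irr_k(X)$ such that
\begin{equation*}
\sum_j\gamma_j\preceq\alpha\qquad\text{and}\qquad\mob(\alpha)\leq\sum_j\mob(\gamma_j).
\end{equation*}
\end{prop}

\begin{proof}
Choose rational big classes $\alpha_i\to\alpha$ and integers $m_i\to\infty$ so that $m_i\alpha_i$ is integral and effective and $n!\mc(m_i\alpha_i)/m_i^{n/c}\to\mob(\alpha)$. Write $m_i\alpha_i=\sum_j\beta_{ij}$ as in Lemma \ref{componentlem}. List the summands in order of decreasing degree and extend the list by zeros. If $D$ is an upper bound for the degrees of the $\alpha_i$, then $\deg\beta_{ij}\leq Dm_i/j$.

After passing to a diagonal subsequence, $\beta_{ij}/m_i$ converges for each $j$ to a class $\gamma_j\in\Irr_k(X)$. Every partial sum of the $\gamma_j$ is $\preceq\alpha$, so the series converges and its sum is $\preceq\alpha$. For any $J$, Theorem \ref{basicfacts}(4) gives
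\begin{equation*}
\sum_{j>J}\mc(\beta_{ij})\leq C\left(\frac{Dm_i}{J}\right)^{k/c}\sum_{j>J}\deg\beta_{ij}\leq CD^{n/c}J^{-k/c}m_i^{n/c}.
\end{equation*}
Applying Lemma \ref{sequencelem} to the first $J$ summands, we find
\begin{equation*}
\mob(\alpha)\leq\sum_{j\leq J}\mob(\gamma_j)+n!\,CD^{n/c}J^{-k/c}.
\end{equation*}
The last term tends to $0$ as $J\to\infty$.
\end{proof}

\begin{defn}
Let $\Phi$ be $\mob$ or $\vhat$. A big class $\alpha$ is $\Phi$-minimal if the only class $\gamma\preceq\alpha$ with $\Phi(\gamma)=\Phi(\alpha)$ is $\alpha$ itself.
\end{defn}

\begin{cor}\label{minimalcor}
Let $\Phi$ be $\mob$ or $\vhat$. If $\Phi$ is log concave on $\Eff_k(X)$, then every $\Phi$-minimal class lies in $\Irr_k(X)$.
\end{cor}

\begin{proof}
It suffices to find, for each big class $\alpha$, a class $\gamma\in\Irr_k(X)$ with $\gamma\preceq\alpha$ and $\Phi(\gamma)=\Phi(\alpha)$.

For $\Phi=\mob$, take the classes $\gamma_j$ of Proposition \ref{decomposition} and set $x_j=(\mob(\gamma_j)/\mob(\alpha))^{c/n}$. Log concavity gives $\sum x_j\leq1$, while the proposition gives $\sum x_j^{n/c}\geq1$. Since $n/c>1$, some $x_j$ equals $1$.

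For $\Phi=\vhat$ concavity is not needed. Choose classes $\gamma_i=\phi_{i*}(A_i^c)\preceq\alpha$ with $A_i^n\to\vhat(\alpha)$. They lie in $\Irr_k(X)$ and satisfy $A_i^n\leq\vhat(\gamma_i)\leq\vhat(\alpha)$, so any limit point will do.
\end{proof}

\section{Incidence varieties}\label{incidencesection}

In this section we fix $c\geq2$ and consider the homogeneous varieties
\begin{equation*}
X=F_{m_1}\times\cdots\times F_{m_e}\times\PP^d,\qquad e\geq1,\quad d\geq0,\quad m_i>c.
\end{equation*}
Set $b=\sum m_i$, so that $n=2b-e+d$ and $c<b\leq k$. Let $g_i,h_i$ be the two hyperplane classes on $F_{m_i}$, and let $g_0$ be the hyperplane class on $\PP^d$ (which is zero if $d=0$). We will use the nef divisors
\begin{equation*}
G=g_0+g_1+\cdots+g_e,\qquad H=h_1+\cdots+h_e.
\end{equation*}
The weight of a monomial in the $g_i$ and $h_i$ is its total degree in the $h_i$. A basic monomial is a monomial of degree $c$ in which $g_0$ has exponent at most $d$.

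\begin{lem}\label{basislem}
\mbox{}
\begin{enumerate}
\item The basic monomials form a basis of $N_k(X)$, and they generate the cone $\Eff_k(X)$.
\item $G^{n-v}H^v$ is positive if $b-e\leq v\leq b$ and is zero otherwise.
\item If $M$ is a basic monomial of weight $q$ and $0\leq v\leq k$, then $M\cdot G^{k-v}H^v$ is positive if $b-e\leq q+v\leq b$ and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Since $F_m$ is a projective bundle over $\PP^m$, the basic monomials span $N_k(X)$. They are clearly effective. The variety $F_m$ contains a product of linear spaces $\PP^p\times\PP^q$ whenever $p+q<m$. Taking products of such subvarieties with linear subspaces of $\PP^d$, we obtain $c$-dimensional subvarieties of $X$ whose classes are dual to the basic monomials. These classes are nef because $X$ is homogeneous \cite{kleiman74}. This proves (1).

The non-zero monomials of degree $n$ are obtained by multiplying $g_0^d$ by one of $g_i^{m_i}h_i^{m_i-1}$ and $g_i^{m_i-1}h_i^{m_i}$ for each $i$. Each is the class of a point and is divisible by every basic monomial. Their weights are exactly the integers from $b-e$ to $b$. This proves (2) and (3).
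\end{proof}

\subsection{Failure of log concavity}

We will deduce Theorem \ref{introconcave} from the following criterion.

\begin{thrm}\label{criterion}
Suppose that there is an integer $j$ with
\begin{equation}\label{window}
\frac{(b-e)c}{n}<j<\frac{bc}{n}.
\end{equation}
Then neither $\mob$ nor $\vhat$ is log concave on $\Eff_k(X)$.
\end{thrm}

Note that $0<j<c$. For $\gamma\in\Eff_k(X)$, let $P(\gamma)$, $T(\gamma)$ and $Q(\gamma)$ be the sums of the coefficients in $\gamma$ of the basic monomials of weight less than $j$, equal to $j$ and greater than $j$, respectively. Set $|\gamma|=P(\gamma)+T(\gamma)+Q(\gamma)$. We first locate a gap in $\Irr_k(X)$ along the face $T=0$.

\begin{lem}\label{gaplem}
There are constants $\lambda>0$ and $0<\eta\leq1/2$ such that every $\gamma\in\Irr_k(X)$ with $Q(\gamma)=\lambda P(\gamma)$ satisfies $T(\gamma)\geq\eta|\gamma|$.
\end{lem}

\begin{proof}
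For $0\leq l\leq c$ set $\delta_l=\gamma\cdot G^{k-b+l}H^{b-l}$. By Lemma \ref{basislem}, $\delta_l$ is a linear combination with positive integer coefficients of those coordinates of $\gamma$ whose weight lies between $l-e$ and $l$. Let $K\geq1$ bound all these coefficients.

Suppose that $\gamma\in\Irr_k(X)$ has $T(\gamma)=0$ and that $P(\gamma)$ and $Q(\gamma)$ are positive. Then $\delta_l>0$ for some $l<j$ and for some $l>j$, so $\delta_{j-1}>0$ by Lemma \ref{ktlem}. The coordinates of weight $j$ vanish, and every other coordinate that occurs in $\delta_j$ also occurs in $\delta_{j-1}$. Hence $\delta_j\leq K\delta_{j-1}$. For $j\leq l<c$, Lemma \ref{ktlem} gives $\delta_{j-1}\delta_{l+1}\leq\delta_j\delta_l$, and therefore $\delta_{l+1}\leq K\delta_l$. It follows that
\begin{equation*}
Q(\gamma)\leq\delta_{j+1}+\cdots+\delta_c\leq cK^c\delta_{j-1}\leq cK^{c+1}P(\gamma).
\end{equation*}
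Take any $\lambda>cK^{c+1}$. We have shown that $T$ does not vanish on the compact set of classes $\gamma\in\Irr_k(X)$ with $|\gamma|=1$ and $Q(\gamma)=\lambda P(\gamma)$. So $T$ has a positive lower bound on this set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\Phi$ be $\mob$ or $\vhat$ and suppose that $f=\Phi^{c/n}$ is concave on $\Eff_k(X)$. By continuity and homogeneity there is a constant $C_0$ with $f(\gamma)\leq C_0|\gamma|$. Take $\lambda$ and $\eta$ from Lemma \ref{gaplem}, fix $0<\epsilon<\eta/C_0$, and consider the closed convex set
\begin{equation*}
S=\{\gamma\in\Eff_k(X)\mid f(\gamma)\geq1,\ T(\gamma)\leq\epsilon\}.
\end{equation*}
Every $\gamma\in S$ has $|\gamma|\geq1/C_0$, and consequently
\begin{equation}\label{onS}
T(\gamma)<\eta|\gamma|\qquad\text{and}\qquad P(\gamma)+Q(\gamma)\geq\frac1{2C_0}.
\end{equation}

We first show that $S$ is non-empty and that both $P$ and $Q$ have infimum $0$ on $S$. For $t>0$ the divisor $A_t=G+tH$ is ample, and by Theorem \ref{basicfacts} the class
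\begin{equation*}
\alpha_t=\frac{A_t^c}{(A_t^n)^{c/n}}
\end{equation*}
has $f(\alpha_t)\geq1$. The coordinates of weight $q$ of $A_t^c$ are constant multiples of $t^q$. By Lemma \ref{basislem}(2), $A_t^n\geq\max(t^{b-e},t^b)$. Therefore
\begin{align*}
T(\alpha_t)+Q(\alpha_t)&=O\big(t^{\,j-(b-e)c/n}\big)&&\text{as }t\to0,\\
P(\alpha_t)+T(\alpha_t)&=O\big(t^{\,j-bc/n}\big)&&\text{as }t\to\infty.
\end{align*}
Both bounds tend to $0$ by \eqref{window}, as required.

We next construct a path of minimal classes. Give $N_k(X)$ the Euclidean norm for which the basic monomials are orthonormal. For $\nu>0$ and $s\in[0,1]$, let $\gamma_s$ be the unique point of $S$ that minimizes
\begin{equation*}
\psi_s(\gamma)=sP(\gamma)+(1-s)Q(\gamma)+\nu\|\gamma\|^2.
\end{equation*}
Completing the square shows that $\gamma_s$ is the nearest-point projection to $S$ of a point depending affinely on $s$. Thus $\gamma_s$ is continuous in $s$.

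Suppose that $\gamma\preceq\gamma_s$ and $\Phi(\gamma)=\Phi(\gamma_s)$. Then $\gamma$ is big, so each coordinate of $\gamma$ lies between $0$ and the corresponding coordinate of $\gamma_s$. Hence $\gamma\in S$ and $\psi_s(\gamma)\leq\psi_s(\gamma_s)$, which forces $\gamma=\gamma_s$. So $\gamma_s$ is $\Phi$-minimal, and Corollary \ref{minimalcor} shows that $\gamma_s\in\Irr_k(X)$.

For every $\gamma\in S$ we have $Q(\gamma_0)\leq Q(\gamma)+\nu\|\gamma\|^2$. Thus $Q(\gamma_0)\to0$ as $\nu\to0$, and likewise $P(\gamma_1)\to0$. By the second inequality of \eqref{onS}, we may choose $\nu$ so small that $Q-\lambda P$ is negative at $\gamma_0$ and positive at $\gamma_1$. Then $Q(\gamma_s)=\lambda P(\gamma_s)$ for some $s$. Lemma \ref{gaplem} now contradicts the first inequality of \eqref{onS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introconcave}]
If $c$ is even and $X=F_m$ with $m>c$, then \eqref{window} holds with $j=c/2$. This includes codimension $2$ on $F_m$ for every $m\geq3$.

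Now let $c\geq2$ and $n\geq6c+3$. Set $j=\lfloor c/2\rfloor$ and $b=\lfloor jn/c\rfloor+1$, so that $b-2<jn/c<b$. Since $1/3\leq j/c\leq1/2$, we have $b\geq2c+2$ and $2b-2\leq n$. Thus Theorem \ref{criterion} applies with $e=2$ to $F_{c+1}\times F_{b-c-1}\times\PP^{n-2b+2}$.
\end{proof}

\subsection{Volume versus mobility}

To separate $\vhat$ from $\mob$ we use complete intersections of divisors with very different classes. The following lower bound is a special case of an inequality announced in \cite{chen17}. We include a proof.

\begin{lem}\label{mixedlem}
Let $A_1,\ldots,A_c$ be ample $\mathbb{Q}$-divisors on any variety of dimension $n$. Then $\mob(A_1\cdots A_c)^c\geq\prod_i(A_i^n)$.
\end{lem}

\begin{proof}
After rescaling we may assume that the $A_i$ are Cartier. Fix a very ample divisor $B$. For large $s$ set $r_i=\lceil s(A_i^n)^{-1/n}\rceil$ and $L_i=r_iA_i$, so that $H^q(L_i-qB)=0$ for all $q>0$. Let $\Gamma$ be a general set of
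\begin{equation*}
N=\min_ih^0(L_i-B)=(1+o(1))\,s^n/n!
\end{equation*}
points. Then $\Gamma$ imposes independent conditions on each $L_i-B$, and so $H^q(\mathcal{I}_\Gamma(L_i-qB))=0$ for all $q>0$. By Castelnuovo--Mumford regularity \cite[Section 1.8]{lazarsfeld04}, $\mathcal{I}_\Gamma(L_i)$ is globally generated. Hence general divisors of the classes $L_1,\ldots,L_c$ through $\Gamma$ intersect properly. With $M=\prod r_i$, this gives $\mc(M\,A_1\cdots A_c)\geq N$. Finally, $n!N/M^{n/c}$ tends to $\prod_i(A_i^n)^{1/c}$ as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introvolume}]
Let $X=F_m\times\PP^d$ with $m=2c$ and $d=n-4c+1$, and set $a=m+d$. The non-zero top intersections of $G$ and $H$ are $G^aH^{m-1}$ and $G^{a-1}H^m$. For rational $t\geq1$ consider the big class
\begin{equation*}
\alpha_t=(tG+t^{-1}H)(t^{-1}G+tH)(G+H)^{c-2}.
\end{equation*}
The first two factors have top self-intersection at least $t^{1+d}$ and $t^{1-d}$ respectively. Lemma \ref{mixedlem} gives $\mob(\alpha_t)\geq t^{2/c}$. It remains to bound $\vhat(\alpha_t)$ independently of $t$.

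Let $\phi:Y\to X$ be birational and let $A$ be a big and nef $\mathbb{R}$-divisor on $Y$ with $\phi_*(A^c)\preceq\alpha_t$. Omitting pullbacks from the notation, set
\begin{equation*}
s_i=A^iG^{a-1-i}H^m\quad(0\leq i<a),\qquad s_i'=A^iG^aH^{m-1-i}\quad(0\leq i<m).
\end{equation*}
Both sequences satisfy the inequalities of Lemma \ref{ktlem}, and $s_0,s_0'$ are positive integers depending only on $X$. The terms $G^c$ and $H^c$ occur in $\alpha_t$ with coefficient $1$, so
\begin{equation*}
s_c\leq\alpha_t\cdot G^{a-1-c}H^m=s_0,\qquad s_c'\leq\alpha_t\cdot G^aH^{m-1-c}=s_0'.
\end{equation*}
By log concavity, both sequences are non-increasing from the index $c$ on. Since $a\geq m=2c$, we obtain
\begin{equation}\label{fiberbounds}
\begin{aligned}
s_{a-1}&\leq s_0,&\qquad s_1s_{a-1}&\leq s_cs_{a-c}\leq s_0^2,\\
s_{m-1}'&\leq s_0',&\qquad s_1's_{m-1}'&\leq(s_c')^2\leq(s_0')^2.
\end{aligned}
\end{equation}

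Theorem \ref{rkt} on $Y$ gives
\begin{equation*}
A^n\leq\binom na\,s_{m-1}'\,(A^aH^{m-1}).
\end{equation*}
The divisor $H$ defines a surjective morphism $Y\to\PP^m$. The preimage of a general line is a subvariety of dimension $a$ and class $H^{m-1}$. Theorem \ref{rkt} on this subvariety gives
\begin{equation*}
A^aH^{m-1}\leq a\,(A\,G^{a-1}H^{m-1})\,s_{a-1}.
\end{equation*}
Write $\phi_*A=x_0g_0+x_1g_1+yh_1$ with non-negative coefficients, taking $x_0=0$ if $d=0$. Then $x_0+x_1\leq s_1$ and $y\leq s_1'$. Hence $A\,G^{a-1}H^{m-1}\leq K(s_1+s_1')$ for a constant $K$ depending only on $X$. Altogether
\begin{equation}\label{volumebound}
A^n\leq Ka\binom na(s_1+s_1')\,s_{a-1}\,s_{m-1}'.
\end{equation}
By \eqref{fiberbounds} the right side is bounded in terms of $X$ alone.
\end{proof}

\begin{exmple}
Take $c=2$ and $X=F_4$. Here $s_0=s_0'=1$ and we may take $K=1$, so \eqref{volumebound} and Lemma \ref{mixedlem} yield
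\begin{equation*}
\vhat(\alpha_t)\leq280\qquad\text{and}\qquad\mob(\alpha_t)\geq35(t+t^{-1}).
\end{equation*}
Setting $t=8$, we see that the class $(64G+H)(G+64H)$ has mobility strictly greater than its volume.
\end{exmple}

\section{Zariski decompositions}\label{zariskisection}

Recall from \cite{fl17} that the movable cone is the closure of the cone generated by members of irreducible families of cycles that dominate $X$. On a homogeneous variety the translates of a subvariety form such a family, so every pseudo-effective class is movable. The positive parts of a big class $\alpha$ are then exactly the classes $\gamma\preceq\alpha$ with $\mob(\gamma)=\mob(\alpha)$. In particular $\alpha$ is one of them.

To find another, we choose $\alpha$ so that only one term contributes in Proposition \ref{decomposition}. Suppose that $\Eff_k(X)$ is generated by a basis of $N_k(X)$, and let $T$ be one of the coordinates. Let $\alpha_\tau$ be the class with $T(\alpha_\tau)=\tau$ whose other coordinates all equal $1$, and set $v(\tau)=\mob(\alpha_\tau)$. Given $\sigma>1$, we call $\tau\in(0,1]$ a $\sigma$-record if
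\begin{equation*}
v(\tau')\leq(\tau'/\tau)^\sigma\,v(\tau)\qquad\text{for all }0\leq\tau'\leq\tau.
\end{equation*}

\begin{lem}\label{recordlem}
Let $1<\sigma<\theta$. Suppose there is a constant $C$ such that $\mob(\gamma)\leq C\,T(\gamma)^\theta$ for every $\gamma\in\Irr_k(X)$ with $\gamma\preceq\alpha_1$. Then there are arbitrarily small $\sigma$-records. For each $\sigma$-record $\tau$ there is a class $\gamma\in\Irr_k(X)$ with $\gamma\preceq\alpha_\tau$ and $\mob(\gamma)=\mob(\alpha_\tau)$.
\end{lem}

\begin{proof}
For $\tau\in(0,1]$, apply Proposition \ref{decomposition} to $\alpha_\tau$ and set $\tau_j=T(\gamma_j)$. Then $\sum\tau_j\leq\tau$, so $v(\tau)\leq C\sum\tau_j^\theta\leq C\tau^\theta$. Thus the positive continuous function $v(\tau)/\tau^\sigma$ tends to $0$ with $\tau$. It attains a maximum on every interval $(0,\tau_0]$, and a maximum point is a $\sigma$-record.

Now let $\tau$ be a $\sigma$-record. Since $\gamma_j\preceq\alpha_{\tau_j}$,
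\begin{equation*}
v(\tau)\leq\sum_j\mob(\gamma_j)\leq\sum_jv(\tau_j)\leq v(\tau)\sum_j(\tau_j/\tau)^\sigma.
\end{equation*}
As $\sigma>1$, exactly one $\tau_j$ is non-zero. The classes $\gamma_i$ with $i\neq j$ are not big, so $\mob(\gamma_j)=v(\tau)$.
\end{proof}

\subsection{Products of projective spaces}

\begin{proof}[Proof of Theorem \ref{introzariski}(1)]
Set $b=\lceil n/k\rceil=1+\lceil c/k\rceil$. Since $c,k\geq2$ we have $2\leq b\leq c$. Let $X=\PP^{n-b}\times\PP^b$, with hyperplane classes $g$ and $h$. The numbers
\begin{equation*}
d_l(\gamma)=\gamma\cdot g^{k-l}h^l,\qquad0\leq l\leq\min(k,b),
\end{equation*}
are the coordinates for the basis $[\PP^{k-l}\times\PP^l]$, which generates $\Eff_k(X)$. We take $T=d_1$ and verify the hypothesis of Lemma \ref{recordlem} with $\theta=1+1/c$.

Let $\gamma\in\Irr_k(X)$ have all coordinates at most $1$. If $T=T(\gamma)$ is zero then $\mob(\gamma)=0$, so assume that $T>0$ and set $t=\max(T,d_0/T)$. Since $d_2\leq1$ and $d_0d_2\leq T^2$, we have $td_2\leq T$. For $l\geq1$, Lemma \ref{ktlem} gives $Td_{l+1}\leq d_2d_l$, and hence $td_{l+1}\leq d_l$. Thus $d_l\leq Tt^{1-l}$ for all $l\geq0$.

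The class $(g+th)^c$ has coordinates $\binom c{b-l}t^{b-l}\geq t^{b-l}$. Therefore $\gamma\preceq Tt^{1-b}(g+th)^c$, and \eqref{crudebounds} gives
\begin{equation*}
\mob(\gamma)\leq n!\binom nb\,T^{n/c}\,t^{(n-bk)/c}\leq n!\binom nb\,T^{1+1/c}.
\end{equation*}
The last step uses $t\geq T$, $T\leq1$ and $0\leq bk-n\leq k-1$.

By Lemma \ref{recordlem}, there is a $\tau<1$ such that $\alpha_\tau$ has a positive part in $\Irr_k(X)$. This positive part is different from $\alpha_\tau$, which violates the inequality $d_0d_2\leq d_1^2$.
\end{proof}

\subsection{Incomparable positive parts}

We now take $X=F_5$, so that $n=9$, and $c=2$. We write $(P,T,Q)$ for the class $Pg^2+Tgh+Qh^2$, where $g,h$ are the two hyperplane classes. Interchanging the factors of $\PP^5\times\PP^5$ defines an automorphism of $F_5$ which interchanges $P$ and $Q$.

\begin{lem}\label{hodgelem}
Every class $(P,T,Q)\in\Irr_7(F_5)$ satisfies $PQ\leq T^2$.
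\end{lem}

\begin{proof}
It suffices to treat the class of a subvariety $V$. Choose a product of linear spaces $W=\PP^2\times\PP^2$ in $F_5$. The group $\mathrm{SL}_6$ acts transitively on $F_5$ with connected stabilizers, so the action map $\mathrm{SL}_6\times W\to F_5$ is smooth with irreducible fibers. The preimage $I$ of $V$ is therefore integral.

By \cite{kleiman74}, the geometric generic fiber of $I\to\mathrm{SL}_6$ is a reduced surface in $\PP^2\times\PP^2$ of class $Pg^2+Tgh+Qh^2$. Since $I$ is irreducible, the components of this surface are Galois conjugate, so they all have the same class. The Hodge index inequality for $g$ and $h$ on any one component gives $PQ\leq T^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introzariski}(2)]
Here $\alpha_\tau=(1,\tau,1)$. We first verify the hypothesis of Lemma \ref{recordlem} with $\theta=4$. Let $\gamma=(P,T,Q)\in\Irr_7(F_5)$ have coordinates at most $1$. We may assume that $T>0$ and, by symmetry, that $Q\leq P$. Then $Q\leq T$ by Lemma \ref{hodgelem}. Set $x=\max(P,T)^{1/2}$ and $y=T/x$, so that $y\leq x\leq1$ and $Q\leq y^2$. Then $\gamma\preceq(xg+yh)^2$, and by \eqref{crudebounds}
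\begin{equation*}
\mob(\gamma)\leq9!\cdot126\,x^4y^4(x+y)\leq9!\cdot252\,T^4.
\end{equation*}

On the other hand $(g+\frac\tau2h)^2\preceq\alpha_\tau$ for $\tau\leq1$, so
\begin{equation}\label{lowerv}
v(\tau)\geq126\,(\tau/2)^4.
\end{equation}
We can therefore choose $0<\tau_0<1$ such that
\begin{equation*}
v(\tau)>\tau^{9/2}\mob(1,1,1)=\mob(\tau,\tau,\tau)\qquad\text{for }0<\tau\leq\tau_0.
\end{equation*}
Let $\tau\leq\tau_0$ be a $2$-record. Lemma \ref{recordlem} provides a positive part $\gamma_1\in\Irr_7(F_5)$ of $\alpha_\tau$. Interchanging $P$ and $Q$ gives a second positive part $\gamma_2$. By Lemma \ref{hodgelem} we may label them so that $P(\gamma_1)\leq\tau$ and $Q(\gamma_2)\leq\tau$. A class lying below both is $\preceq(\tau,\tau,\tau)$, so its mobility is less than $v(\tau)$. This proves the first statement.

Suppose that $\mob$ is differentiable on the big cone. If $\tau\leq\tau_0$ is a $2$-record and $0\leq s\leq1-\tau$, then $\gamma_1\preceq\alpha_\tau-sg^2$ and $\gamma_2\preceq\alpha_\tau-sh^2$. So the partial derivatives of $\mob$ in $P$ and $Q$ vanish at $\alpha_\tau$, and Euler's identity becomes
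\begin{equation}\label{euler}
\tau v'(\tau)=\tfrac92v(\tau).
\end{equation}
Given any $\tau_1\leq\tau_0$, let $\tau$ be a maximum point of $v(\tau)/\tau^2$ on $(0,\tau_1]$. It is a $2$-record, and by \eqref{euler} the derivative of $v(\tau)/\tau^2$ is positive there. Hence $\tau=\tau_1$. Thus \eqref{euler} holds on all of $(0,\tau_0]$, and $v(\tau)$ is a constant multiple of $\tau^{9/2}$ on this interval. This contradicts \eqref{lowerv}.
\end{proof}

\section{The weighted mobility function}\label{wmobsection}

In this section $X$ is an arbitrary variety. We will write $\wmob^{c/n}$ as an infimum of concave functions by fixing the number of points and maximizing the multiplicity.

\begin{defn}
Let $\alpha\in N_k(X)$ be a big rational class. We define $\mu_N(\alpha)$ to be the supremum of $\mu/M$ over all integers $M>0$ and $\mu\geq0$ such that $M\alpha$ is integral and $\Sigma_N(M\alpha;\mu)=X^N$.
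\end{defn}

Since the multiplicity of an effective cycle is at most its degree, $\mu_N(\alpha)$ is finite. It is non-increasing in $N$ and homogeneous of degree $1$ in $\alpha$. By adding cycles through the same $N$ points we see that
\begin{equation}\label{superadditive}
\mu_N(\alpha+\alpha')\geq\mu_N(\alpha)+\mu_N(\alpha').
\end{equation}

\subsection{Collisions of points}

The next lemma is modeled on the product inequalities for Seshadri constants of \cite{biran99} and \cite{rr09}. As in \cite{rr09}, we let clusters of points collide. Using a grid makes the gain in multiplicity explicit.

\begin{lem}\label{collisionlem}
For all positive integers $N$ and $s$ we have $\mu_N(\alpha)\geq s^c\mu_{Ns^n}(\alpha)$.
\end{lem}

\begin{proof}
Suppose that $\Sigma_{Ns^n}(\beta;\mu)=X^{Ns^n}$. We must show that $\Sigma_N(\beta;s^c\mu)=X^N$. As this set is closed, it suffices to consider distinct smooth points $p_1,\ldots,p_N$.

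Choose analytic coordinates $z_1,\ldots,z_n$ centered at each $p_i$. For small $t\neq0$ the equations $z_1^s=\cdots=z_n^s=t$ define a grid of $s^n$ points near $p_i$. Let $Z_t$ be an effective cycle of class $\beta$ with multiplicity at least $\mu$ at every point of all $N$ grids. By compactness of the Chow variety, along some sequence $t\to0$ the $Z_t$ converge to an effective cycle $Z_0$ of class $\beta$. They converge as currents, and their supports converge in the Hausdorff metric.

Fix $p=p_i$, and let $u=(u_1,\ldots,u_k)$ consist of general linear combinations of $z_1^s,\ldots,z_n^s$. The ideal $(z_1^s,\ldots,z_n^s)$ is a reduction of $\mathfrak{m}_p^s$. Hence on each component $V$ of $Z_0$ through $p$, the $u_l$ generate a reduction of $\mathfrak{m}_p^s\mathcal{O}_{V,p}$. So $u|_V$ is finite at $p$, of local degree $s^k\mult_pV$.

Choose a small ball $B$ about $p$ whose closure meets $\Supp(Z_0)\cap u^{-1}(0)$ at most in $p$. Then choose a ball $\Delta\subset\mathbb{C}^k$ about $0$ whose closure is disjoint from $u(\partial B\cap\Supp(Z_0))$. For small $t$ it is also disjoint from $u(\partial B\cap\Supp(Z_t))$. Thus
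\begin{equation*}
u:Z_t\cap B\cap u^{-1}(\Delta)\to\Delta
\end{equation*}
is proper, and so is a finite branched cover. Its degree, counted with the coefficients of $Z_t$, is the integral over $Z_t\cap B$ of the pullback of a compactly supported top form of mass $1$ on $\Delta$. These degrees therefore converge to the degree for $Z_0$, which is $s^k\mult_pZ_0$.

The $s^n$ points of the grid lie in a single fiber of $u$, and the local degree at each of them is at least the multiplicity of $Z_t$. We conclude that $s^k\mult_pZ_0\geq s^n\mu$.
\end{proof}

\begin{prop}\label{infprop}
For every big rational class $\alpha\in N_k(X)$,
\begin{equation*}
\wmob(\alpha)^{c/n}=\inf_NN^{c/n}\mu_N(\alpha)=\lim_{N\to\infty}N^{c/n}\mu_N(\alpha).
\end{equation*}
\end{prop}

\begin{proof}
We may assume that $\alpha$ is integral. Set $f_N=N^{c/n}\mu_N(\alpha)$ and $w=\inf_Nf_N$. Fix $N$, and for $N'\geq N$ set $s=\lfloor(N'/N)^{1/n}\rfloor$. Lemma \ref{collisionlem} gives
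\begin{equation*}
\mu_{N'}(\alpha)\leq\mu_{Ns^n}(\alpha)\leq s^{-c}\mu_N(\alpha).
\end{equation*}
Hence $\limsup_{N'}f_{N'}\leq f_N$ for every $N$, and so $f_N\to w$.

For positive integers $m$ and $N$ we have
\begin{equation*}
\mu_N(\alpha)>1/m\quad\Longrightarrow\quad\wmc(m\alpha)\geq N\quad\Longrightarrow\quad\mu_N(\alpha)\geq1/m.
\end{equation*}
The second implication is immediate from the definitions. For the first, note that if $Z$ has class $M\alpha$ and multiplicities greater than $M/m$, then $mZ$ has class $M(m\alpha)$ and multiplicities greater than $M$.

The first implication shows that $\wmc(m\alpha)\geq N$ whenever $N<(mw)^{n/c}$. Now take $N=\wmc(m\alpha)$. If this is positive, the second implication shows that $N\leq(mf_N)^{n/c}$. Since $f_N\to w$, the two bounds give $\wmc(m\alpha)/m^{n/c}\to w^{n/c}$.
\end{proof}

\subsection{Concavity and duality}

In the definition of $\varepsilon_N(\beta)$, very general means that $(p_1,\ldots,p_N)$ lies outside each of the countably many sets $\Sigma(\gamma;\mu_1,\ldots,\mu_N)$ that is a proper subset of $X^N$. The value of $\varepsilon_N(\beta)$ is the same for all such tuples.

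\begin{proof}[Proof of Theorem \ref{introwmob}]
By \eqref{superadditive} and Proposition \ref{infprop}, $\wmob^{c/n}$ is superadditive on big rational classes. By continuity it is superadditive on $\Eff_k(X)$. This proves log concavity.

We turn to the formula. Let $\alpha$ be big and rational and let $\beta$ be nef. An effective cycle of class $M\alpha$ with multiplicity at least $\mu$ at $N$ very general points shows that $M\beta\cdot\alpha\geq N\mu\,\varepsilon_N(\beta)$. Using Proposition \ref{infprop}, we obtain
\begin{equation*}
\beta\cdot\alpha\geq N\varepsilon_N(\beta)\mu_N(\alpha)\geq N^{k/n}\varepsilon_N(\beta)\wmob(\alpha)^{c/n}.
\end{equation*}
Thus $\vol(\beta)$ is finite and $\beta\cdot\alpha\geq\vol(\beta)^{k/n}\wmob(\alpha)^{c/n}$. By continuity this holds for all $\alpha\in\Eff_k(X)$.

For the opposite inequality, again let $\alpha$ be big and rational, and fix $N$. By \eqref{superadditive}, $\mu_N$ extends to a continuous concave homogeneous function on the open cone of big classes. Choose a supporting linear function at $\alpha$. This is a class $\beta\in N^k(X)$ with $\beta\cdot\alpha=\mu_N(\alpha)$ and $\beta\cdot\gamma\geq\mu_N(\gamma)$ for every big $\gamma$. In particular $\beta$ is nef.

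Let $V$ be a $k$-dimensional subvariety with multiplicities $a_1,\ldots,a_N$ at very general points. Then $\Sigma([V];a_1,\ldots,a_N)=X^N$, and the same holds after any permutation of the $a_i$. Summing over the cyclic permutations gives
\begin{equation*}
\Sigma_N\big(N[V];a_1+\cdots+a_N\big)=X^N.
\end{equation*}
Hence $\beta\cdot([V]+\omega)\geq\mu_N([V]+\omega)\geq\frac1N\sum a_i$ for every big rational class $\omega$. Letting $\omega\to0$, we find $\varepsilon_N(\beta)\geq1/N$. Therefore $\vol(\beta)^{k/n}\geq N^{-c/n}$ and
\begin{equation*}
\frac{\beta\cdot\alpha}{\vol(\beta)^{k/n}}\leq N^{c/n}\mu_N(\alpha).
\end{equation*}
Taking the infimum over $N$ proves the formula for big rational classes.

Finally, any $\alpha\in\Eff_k(X)$ is a limit of big rational classes $\alpha'\succeq\alpha$. The right side of the formula is non-decreasing for $\preceq$, so its value at $\alpha$ is at most $\wmob(\alpha')$. We conclude by the continuity of $\wmob$.
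\end{proof}

\end{document}
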